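\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Interpolation between adjoints by geometric means]
{Interpolation between adjoint operators by geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Restricted weak-type estimates for a multilinear operator and its adjoints
can be interpolated with one another even when the targets are weak $L^q$
spaces with $q\le 1$, where duality is unavailable. This is a theorem of
Grafakos and Tao \cite{GTao}. Their proof, like the related arguments in
\cite{MTT} and \cite{thiele}, works by removing exceptional sets. In this
note we prove the full theorem without exceptional sets, by taking two
geometric means and integrating a power function. The idea is to contract
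the given exponents toward the desired one until all of them lie in the
range $q>1$. This costs a power less than one of the constant being
estimated, which can then be cancelled, in the manner of Wolff \cite{wolff}.
\end{abstract}

\maketitle

\section{Multilinear operators and their adjoints}\label{multi-sec}

We first fix notation, working in the setting of \cite{GTao}. Let $m\ge 1$,
let $(X_i,\mu_i)$, $0\le i\le m$, be measure spaces, and let $K$ be a complex
measurable function on $X_0\times\dots\times X_m$. As in \cite{GTao}, the
kernel $K$ is assumed to be bounded and to vanish outside a product
$Y_0\times\dots\times Y_m$ of sets of finite measure. The final bounds will
not involve $\|K\|_\infty$ or the $Y_i$.

Simple functions are understood to have support of finite measure. For a
list $f=(f_0,\dots,f_m)$ of simple functions put
\begin{align*}
\Lambda(f)&:=\idotsint K(x_0,\dots,x_m)\prod_{i=0}^m f_i(x_i)\,d\mu_i(x_i),\\
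T^{*j}f(x_j)&:=\idotsint K(x_0,\dots,x_m)\prod_{i\ne j} f_i(x_i)\,d\mu_i(x_i).
\end{align*}
Thus $T=T^{*0}$ is the $m$-linear operator with kernel $K$, and
$T^{*1},\dots,T^{*m}$ are its adjoints. The function $T^{*j}f$ does not depend
on $f_j$, and $\Lambda(f)=\int f_j\,T^{*j}f\,d\mu_j$ for each $j$.

If $g$ is a function on a measure space $(X,\mu)$, we write $g^*$ for its
decreasing rearrangement, so that
$\int_E|g|\,d\mu\le\int_0^{\mu(E)}g^*(t)\,dt$. We use the Lorentz
quasi-norms\footnote{In \cite{GTao} the $L^{p,1}$ norm is defined by duality.
The two norms agree up to factors depending only on $p$, so the choice
affects only the value of $C$ in the results below.}
\begin{align*}
\|g\|_{L^{p,\infty}}&:=\sup_{\lambda>0}\lambda\,\mu(\{|g|\ge\lambda\})^{1/p}
=\sup_{t>0}t^{1/p}g^*(t), && 0<p<\infty,\\
\|g\|_{L^{p,1}}&:=\int_0^\infty\mu(\{|g|>\lambda\})^{1/p}\,d\lambda,
&& 1\le p<\infty.
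\end{align*}
In particular $\|g\|_{L^{p,1}}\le\mu(E)^{1/p}$ when $|g|\le\chi_E$.

\begin{definition}[\cite{GTao}]
A \emph{tuple} is a vector
$\alpha=(\alpha_0,\dots,\alpha_m)\in(-\infty,1]^{m+1}$ whose entries sum to
$1$ and are positive with at most one exception. It is \emph{good} if all its
entries are positive. Its \emph{bad index} is the first position at which its
smallest entry occurs.
\end{definition}

Every entry of a tuple is at least $1-m$. If $j$ is the bad index, then
$\alpha_j<1$ and $0<\alpha_i\le1$ for $i\ne j$. The form $\Lambda$ is of
\emph{restricted weak-type $\alpha$ with bound $B$} if, for this index $j$ and
all simple $f_i$,
\begin{equation}\label{weak}
\|T^{*j}f\|_{L^{1/(1-\alpha_j),\infty}}
\le B\prod_{i\ne j}\|f_i\|_{L^{1/\alpha_i,1}}.
\end{equation}
For good $\alpha$, it is of \emph{strong-type $\alpha$ with bound $B$} if
$|\Lambda(f)|\le B\prod_{i=0}^m\|f_i\|_{L^{1/\alpha_i}}$ for all simple $f_i$.

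We shall use the usual reduction to sets. Suppose that $\alpha$ is good and
that, for simple $f_i$ and sets $E_i$ of finite measure,
\begin{equation}\label{sets}
|\Lambda(f)|\le A\prod_{i=0}^m\mu_i(E_i)^{\alpha_i}
\qquad\text{whenever } |f_i|\le\chi_{E_i}\text{ for all } i.
\end{equation}
Then \emph{\eqref{weak} holds with $B=A$ for every index $j$}. To see this,
insert $f_i=\int_0^\infty\sgn(f_i)\chi_{\{|f_i|>\lambda\}}\,d\lambda$ (a finite
sum) into $\Lambda$ for each $i\ne j$, apply \eqref{sets}, and take the
supremum over $|f_j|\le\chi_{E_j}$. The result is
$$
\int_{E_j}|T^{*j}f|\,d\mu_j
\le A\,\mu_j(E_j)^{\alpha_j}\prod_{i\ne j}\|f_i\|_{L^{1/\alpha_i,1}},
$$
and the choice $E_j=\{|T^{*j}f|\ge\lambda\}\subseteq Y_j$ gives \eqref{weak}.

\section{The interpolation theorem}\label{interpolation-sec}

The following is Theorem 1 of \cite{GTao}, with an explicit constant. Starting
from a best constant that is finite a priori is a device we keep from
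\cite{GTao} and \cite{MTT}. Interpolating against an unknown intermediate bound
and then solving for it is the idea behind Wolff's reiteration theorem
\cite{wolff}; see also \cite{JNP}.

\begin{theorem}\label{main}
Let the good tuple $\alpha=\sum_{s=1}^N\theta_s\alpha^{(s)}$ be a convex
combination of tuples $\alpha^{(1)},\dots,\alpha^{(N)}$, and assume that for
each $s$ the form $\Lambda$ is of restricted weak-type $\alpha^{(s)}$ with
bound $B_s>0$. Put $a=\min_i\alpha_i$ and $C=(2/a)^{2m/a}$. Then \eqref{sets}
holds with constant $C\prod_{s=1}^NB_s^{\theta_s}$. In particular, $\Lambda$ is
of restricted weak-type $\alpha$ with this bound.
\end{theorem}

\begin{proof}
Let $A$ be the least constant in \eqref{sets}. It is finite, being at most
$\|K\|_\infty\prod_i\mu_i(Y_i)^{1-\alpha_i}$. Contract the given tuples toward
$\alpha$ by setting
$$
\gamma^{(s)}:=(1-\eta)\alpha+\eta\,\alpha^{(s)},\qquad \eta:=\frac a{2m}.
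$$
Then $\sum_s\theta_s\gamma^{(s)}=\alpha$, and every entry of every
$\gamma^{(s)}$ is at least $a-\eta m=a/2$.

Let $|f_i|\le\chi_{E_i}$ for all $i$. Given $s$, let $j$ be the bad index of
$\alpha^{(s)}$ and put $F=T^{*j}f$. For this $j$ we know \eqref{weak} at
$\alpha$ with bound $A$, and at $\alpha^{(s)}$ with bound $B_s$. Hence, for all
$t>0$,
$$
F^*(t)\le A\,t^{\alpha_j-1}\prod_{i\ne j}\mu_i(E_i)^{\alpha_i},
\qquad
F^*(t)\le B_s\,t^{\alpha^{(s)}_j-1}\prod_{i\ne j}\mu_i(E_i)^{\alpha^{(s)}_i}.
$$
Take the geometric mean of these bounds with weights $1-\eta$ and $\eta$, and
integrate. Since $\gamma^{(s)}_j\ge a/2$, we get
$$
|\Lambda(f)|\le\int_0^{\mu_j(E_j)}F^*(t)\,dt
\le\frac2a\,A^{1-\eta}B_s^{\eta}\prod_{i=0}^m\mu_i(E_i)^{\gamma^{(s)}_i}.
$$
This holds for every $s$, and the geometric mean with weights $\theta_s$ is
again an estimate of the form \eqref{sets}. By the minimality of $A$,
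$$
A\le\frac2a\,A^{1-\eta}\Big(\prod_{s=1}^NB_s^{\theta_s}\Big)^{\eta}.
$$
As $A$ is finite, $A\le(2/a)^{1/\eta}\prod_sB_s^{\theta_s}$.
\end{proof}

For comparison, the proof in \cite{GTao} makes the same reduction to sets and
then chooses nearly extremal sets $E_i$. It selects one tuple
$\alpha^{(s_0)}$ according to their measures, constructs an exceptional subset
of $E_j$ of at most half the measure, and splits $\Lambda$ into two terms that
are estimated by different means. None of these steps is needed above, since
after the contraction the weak-type bound is integrable at $t=0$ and all the
tuples can be treated alike. The price is a constant that grows faster as
$a\to0$ than the one the argument of \cite{GTao} would give.

The strong-type statement, Corollary 1 of \cite{GTao}, is deduced there from
the multilinear Marcinkiewicz theorem \cite{GK}. To keep this note
self-contained we include the standard dyadic summation instead
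(cf.\ \cite{janson}, \cite{MTT}, \cite{thiele}). Interiors are taken in the
hyperplane $\alpha_0+\dots+\alpha_m=1$.

\begin{corollary}\label{strong}
Assume that $\Lambda$ is of restricted weak-type with bound $B>0$ at each of
the tuples $\alpha^{(1)},\dots,\alpha^{(N)}$. At every good tuple $\alpha$
interior to their convex hull, $\Lambda$ is of strong-type with bound $CB$,
where $C$ depends only on $\alpha$ and the $\alpha^{(s)}$.
\end{corollary}

\begin{proof}
Let $e_0,\dots,e_m$ be the standard basis of $\mathbf R^{m+1}$. Fix $\ve>0$ so
small that the $2m$ vectors $\alpha\pm\ve(e_l-e_0)$, $1\le l\le m$, are good
tuples in the convex hull. By Theorem \ref{main}, \eqref{sets} holds at each
of them with constant $CB$.

Given simple $f_i$ and $k\in\mathbf Z$, let $f_{i,k}$ be the restriction of
$f_i$ to the set $\{f_i^*(2^{k+1})<|f_i|\le f_i^*(2^k)\}$, which has measure at
most $2^{k+1}$. Then $f_i=\sum_kf_{i,k}$ almost everywhere, with finitely many
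nonzero terms. Since $f_i^*$ is nonincreasing, the numbers
$c_i(k):=2^{k\alpha_i}f_i^*(2^k)$ satisfy
$\|c_i\|_{\ell^{1/\alpha_i}}\le2^{\alpha_i}\|f_i\|_{L^{1/\alpha_i}}$. The best
of the $2m$ estimates gives
$$
|\Lambda(f_{0,k_0},\dots,f_{m,k_m})|
\le 2CB\,2^{-\ve\max_l|k_l-k_0|}\prod_{i=0}^mc_i(k_i).
$$
Fix the differences $n_l=k_l-k_0$ and sum in $k_0$ by H\"older's inequality,
using $\sum_i\alpha_i=1$. Summing next over the differences, we obtain
$$
|\Lambda(f)|\le4CB\Big(\sum_{n\in\mathbf Z^m}2^{-\ve\max_l|n_l|}\Big)
\prod_{i=0}^m\|f_i\|_{L^{1/\alpha_i}},
$$
and the series converges.
\end{proof}

\section{Applications}

We end with the three configurations of exponents considered in \cite{GTao}.
The statements are for kernels as in Section \ref{multi-sec}. The strong-type
bounds pass to any limit, on simple functions, of such forms that satisfy the
hypotheses with a common bound $B$.

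First let $m=1$, and suppose that $T$ and $T^{*1}$ map $L^1$ to $L^{1,\infty}$
with bound $B$. The tuples are $(0,1)$ and $(1,0)$, and Corollary \ref{strong}
recovers Wolff's result \cite{wolff} that $T$ has norm at most $C_pB$ on $L^p$
for $1<p<\infty$. The proof of Theorem \ref{main} is easy to picture here. At
$\alpha=(\frac12,\frac12)$ one may even use $\eta=\frac12$. The estimate for
$T$ then gives \eqref{sets} at $(\frac14,\frac34)$, and the estimate for
$T^{*1}$ gives it at $(\frac34,\frac14)$, both with constant $4\sqrt{AB}$.
Returning to the midpoint yields $A\le4\sqrt{AB}$, that is, $A\le16B$.

Next suppose that each $T^{*j}$ maps $L^1\times\dots\times L^1$ to
$L^{1/m,\infty}$ with bound $B$. This is the endpoint estimate of multilinear
Calder\'on--Zygmund theory \cite{GT}, \cite{KS}. The tuple belonging to $T^{*j}$
has $1-m$ in position $j$ and $1$ elsewhere. In the simplex spanned by these
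tuples, a good tuple $\alpha$ has barycentric coordinates
$\theta_j=(1-\alpha_j)/m>0$. Hence $\Lambda$ is of strong-type with bound
$C_\alpha B$ at every good tuple.

Finally let $m=2$, and suppose that each $T^{*j}$ maps $L^2\times L^2$ to
$L^{1,\infty}$ with bound $B$. The tuples are the permutations of
$(0,\frac12,\frac12)$, and the barycentric coordinates of $\alpha$ are
$\theta_j=1-2\alpha_j$. Thus $\Lambda$ is of strong-type $\alpha$ with bound
$C_\alpha B$ whenever $0<\alpha_j<\frac12$ for all $j$. This is the range in
which Lacey and Thiele \cite{LT} first bounded the bilinear Hilbert transform.

\begin{thebibliography}{99}

\bibitem{GK} L. Grafakos and N. Kalton,
\emph{Some remarks on multilinear maps and interpolation},
Math. Ann. \textbf{319} (2001), 151--180.

\bibitem{GTao} L. Grafakos and T. Tao,
\emph{Multilinear interpolation between adjoint operators},
J. Funct. Anal. \textbf{199} (2003), 379--385; arXiv:math/0111141.

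\bibitem{GT} L. Grafakos and R. H. Torres,
\emph{Multilinear Calder\'on--Zygmund theory},
Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{janson} S. Janson,
\emph{On interpolation of multi-linear operators},
Function Spaces and Applications (Lund, 1986),
Lecture Notes in Math. \textbf{1302}, Springer, Berlin, 1988.

\bibitem{JNP} S. Janson, P. Nilsson, and J. Peetre,
\emph{Notes on Wolff's note on interpolation spaces},
Proc. London Math. Soc. \textbf{48} (1984), 283--299.

\bibitem{KS} C. E. Kenig and E. M. Stein,
\emph{Multilinear estimates and fractional integration},
Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{LT} M. Lacey and C. Thiele,
\emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$},
Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{MTT} C. Muscalu, T. Tao, and C. Thiele,
\emph{Multi-linear operators given by singular multipliers},
J. Amer. Math. Soc. \textbf{15} (2002), 469--496; arXiv:math/9910039.

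\bibitem{thiele} C. Thiele,
\emph{Wave Packet Analysis},
CBMS Regional Conference Series in Mathematics \textbf{105},
Amer. Math. Soc., Providence, RI, 2006.

\bibitem{wolff} T. H. Wolff,
\emph{A note on interpolation spaces},
Harmonic Analysis (Minneapolis, 1981),
Lecture Notes in Math. \textbf{908}, Springer, Berlin, 1982, 199--204.

\end{thebibliography}

\end{document}
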